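\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DontPrintSemicolon
\newcommand{\ot}{\tilde{O}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\Flow}{\mathrm{Flow}}

\title{Small Vertex Connectivity via Ford--Fulkerson in Random Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nanongkai, Saranurak, and Yingchareonthawornchai [STOC'19] showed that, for $k=O(\sqrt n)$, $k$-vertex connectivity can be decided in $\ot(m+k^{7/3}n^{4/3})$ time on undirected graphs and in $\ot(\min\{km^{4/3},km^{2/3}n\})$ time on directed graphs. Their proof, and the simpler one by Forster et al.\ [SODA'20], design a local cut algorithm, run it for every guess of the size of the smaller side, and treat balanced cuts separately.

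We give a proof with none of these steps. The algorithm is a single loop that samples a vertex, runs Ford--Fulkerson from it, and then turns it into a sink. The first sample to land in the smaller side of a minimum cut finds a minimum cut. By symmetry among the samples, the $i$-th flow computation visits at most a $k/i$ fraction of the graph in expectation, so the running time is a harmonic sum. This also recovers the stronger bounds of Forster et al.
\end{abstract}

\section{Introduction}

The vertex connectivity $\kappa_G$ of a graph $G$ is the smallest number of vertices whose deletion leaves a graph that is not (strongly) connected. Given $G$ and an integer $k$, we want to decide whether $\kappa_G\ge k$, and to find a minimum separator if not.

For sparse undirected graphs and constant $k\ge4$, nothing better than quadratic time was known from Kleitman's work in 1969 \cite{Kle69} until 2019. Nanongkai, Saranurak, and Yingchareonthawornchai \cite{NSY19} then broke this barrier with a \emph{local} algorithm, which looks for a small cut around a seed vertex in time that depends on a guessed volume $\nu$. They obtained it by localizing the Goldberg--Rao flow algorithm. Forster, Nanongkai, Saranurak, Yang, and Yingchareonthawornchai \cite{FNSYY20} replaced this subroutine by a faster and much simpler one, based on graph searches that stop at random, and kept the surrounding framework. Theirs is the simplest proof we know of the main theorem of \cite{NSY19}. The same design underlies the recent incremental algorithm of \cite{AKHR26}.

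Later work is faster for large $k$. It gives $m^{1+o(1)}$ time on undirected graphs \cite{LNPSY21}, and $\ot(kn^2)$ \cite{CQ21} and $\min\{km^{1+o(1)},n^{2+o(1)}\}$ \cite{CMT26} time on directed graphs. These bounds rest on modern maximum flow algorithms, whose analyses are far longer than any of the proofs above.

\subsection{Our Results}

We give a short proof of the main theorem of \cite{NSY19}. Throughout, $\ot$ hides $\operatorname{polylog}(n)$ factors, and w.h.p.\ means with probability at least $1-n^{-c}$ for any desired constant $c$.

\begin{theorem}[{\cite[Theorem 1.1]{NSY19}}]\label{thm:main}
Let $G$ have $n$ vertices and $m$ edges, and let $k=O(\sqrt n)$. A Monte Carlo algorithm decides w.h.p.\ whether $\kappa_G\ge k$, and if $\kappa_G<k$ it also returns a separator of size $\kappa_G$. Its running time is $\ot(m+k^{7/3}n^{4/3})$ if $G$ is undirected and $\ot(\min\{km^{4/3},km^{2/3}n\})$ if $G$ is directed.
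\end{theorem}

We derive it from the following statement, which matches the bounds of \cite{FNSYY20}.

\begin{theorem}\label{thm:strong}
Let $G$ be directed and strongly connected, let $1\le k\le n/2$, and put
\[
B=\min\{k^2m,\ k^3n+k^{3/2}m^{1/2}n\}.
\]
There is a randomized algorithm that runs in $O(B\log^2n)$ time and outputs $\bot$ or a separator of size less than $k$. If $\kappa_G<k$, then w.h.p.\ it outputs a separator of size $\kappa_G$.
\end{theorem}

Our contribution is the proof, not the bounds. It needs only the basic facts about augmenting paths and Markov's inequality. For undirected graphs we first apply the sparse certificate of \cite{NI92}, as the earlier proofs do. We do not treat the approximation scheme that is also in \cite{NSY19}. Table~\ref{tab:compare} shows which steps disappear.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|c|c|}
\hline
 & \cite{NSY19} & \cite{FNSYY20} & This paper\\
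\hline\hline
Flow routines & local Goldberg--Rao, & randomly stopped search, & Ford--Fulkerson\\
 & Ford--Fulkerson & Ford--Fulkerson & \\
\hline
Guess the size of the smaller side & yes & yes & no\\
\hline
Separate case for balanced cuts & yes & yes & no\\
\hline
Volume conditions to rule out trivial cuts & yes & yes & no\\
\hline
Failure analysis inside the flow routine & no & yes & no\\
\hline
Separate sparse and dense algorithms & yes & yes & no\\
\hline
\end{tabular}
\caption{Ingredients of three proofs of Theorem~\ref{thm:main}.}\label{tab:compare}
\end{table}

\subsection{The Key Technique}

Even \cite{Eve75} tests $k$-connectivity by going through the vertices in an arbitrary order and routing $k$ paths between each vertex and its predecessors. Rooted versions of this scheme appear in \cite{HO94,HRG00}. Our observation is that \emph{if the order is random, then Ford--Fulkerson is already local}, provided that each search halts at the first sink it meets (Lemma~\ref{lem:sampling}). We have not found this observation in the literature.

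The other ideas have precedents. Ending an augmenting path at a random place is the central idea of \cite{FNSYY20}, which builds on \cite{CHILP17}. There the endpoint may fall on the wrong side of the cut, and the stopping probability is tuned to $\nu$ to make this unlikely. Here the endpoints are earlier sources, so no tuning is needed. Jiang and Mukhopadhyay \cite{JM23} let the source of one local flow serve as the sink of another, to reduce congestion in a distributed algorithm that otherwise follows \cite{FNSYY20}. Treating high-degree vertices as sinks is the rooted sparsification of Chekuri and Quanrud \cite{CQ21}, and choosing the root at random is standard \cite{HRG00}. The proof of Lemma~\ref{lem:sampling} is the exchange argument from the sampling lemmas of Clarkson \cite{Cla95} and of G\"artner and Welzl \cite{GW01}.

\section{Overview}

Suppose that all degrees are bounded and that a minimum separator cuts off a set $L$. Pick a root $r$ on the far side. Sample vertices $x_1,x_2,\dots$ and try to send $k$ units of flow from $x_i$ to $\{r,x_1,\dots,x_{i-1}\}$. When a sample first lands in $L$, no sink lies in $L$, so the flow gets stuck and exposes a minimum separator. This happens whatever the size of $L$ is.

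In round $i$, about an $i/n$ fraction of the vertices are sinks. The $k$ searches of this round meet at most $k$ sinks, so we expect them to see about $kn/i$ distinct vertices. Each vertex is scanned at most $k$ times, and the total cost is about $\sum_i k^2n/i=O(k^2n\log n)$.

General degrees require two changes. First, half of the sampling probability is assigned in proportion to degree, so that the estimate also counts edges. Second, the first sample in $L$ tends to arrive at a time $i=O(n/|L|)$, when all degrees in $L$ are at most $k+O(n/i)$. Vertices of larger degree can therefore be made sinks as well. The second change is needed only for dense directed graphs.

\section{Preliminaries}

\subsection{Directed Graphs}

Graphs are simple and have $n\ge2$ vertices. We write $\deg(v)$ for the out-degree of $v$, $\delta$ for the minimum out-degree, and $\vol(U)=\sum_{v\in U}\deg(v)$. As in \cite{NSY19}, we assume that the input is strongly connected, since otherwise a linear-time test shows that $\emptyset$ is a separator. Hence $\delta\ge1$ and $m\ge n$.

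A \emph{separation triple} $(L,S,R)$ is a partition of $V$ with $L,R\ne\emptyset$ and no edge from $L$ to $R$. Its middle part $S$ is a \emph{separator}. The connectivity $\kappa_G$ is the minimum size of a separator, or $n-1$ if there is none. We have $\kappa_G\le\delta$, because the out-neighbors of a vertex of degree less than $n-1$ form a separator. Reversing all edges gives a graph $G^R$ with the same separators, in which $L$ and $R$ exchange roles.

\subsection{Undirected Graphs}

We view an undirected edge as two opposite directed edges. Let $p_G(u,v)$ be the maximum number of internally vertex-disjoint $u$--$v$ paths in $G$, where an edge $uv$ counts as one path.

\begin{theorem}[\cite{NI92}]\label{thm:ni}
Given an undirected graph $G$ and an integer $k\ge1$, one can find in $O(m)$ time a spanning subgraph $H$ with at most $kn$ edges such that $p_H(u,v)\ge\min\{k,p_G(u,v)\}$ for all $u\ne v$.
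\end{theorem}

It follows that \emph{$G$ and $H$ have the same separators of size less than $k$}. Indeed, an edge $uv$ of $G$ that is missing from $H$ has $p_G(u,v)>p_H(u,v)$, which forces $p_H(u,v)\ge k$. So if $|S|<k$, the ends of every edge of $G-S$ are connected in $H-S$.

\section{Ford--Fulkerson with Random Sinks}\label{sec:flow}

In this section we fix $G$, $k$, a source $x\in V$, and a root $r\in V$. The letter $T$ denotes a set of vertices that contains $r$.

\subsection{Augmented Graph and Properties}

The usual \emph{split graph} has an edge $(v_\inn,v_\out)$ of capacity $1$ for each $v\in V$, and an edge $(u_\out,v_\inn)$ of infinite capacity for each $(u,v)\in E$. Its \emph{sinks} are $r_\inn$ and the nodes $v_\out$ with $v\in T$. The \emph{augmented graph} has one more node $t$, and an edge of infinite capacity from every sink to $t$.

Algorithm~\ref{alg:flow} is Ford--Fulkerson from $x_\out$ to $t$, cut off after $k$ augmentations. It is deterministic, and it consults $T$ only to test whether a node it has just reached is a sink.

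\begin{algorithm}[ht]
\caption{$\Flow(x,r,T)$}\label{alg:flow}
Start with the zero flow.\;
\For{$k$ iterations}{
Run breadth-first search from $x_\out$ in the residual graph, halting as soon as a sink is reached (possibly $x_\out$ itself).\;
\eIf{a sink is reached}{
Push one unit along the search path to this sink and on to $t$.\;
}{
\Return $S=\{v: v_\inn\in Z,\ v_\out\notin Z\}$, where $Z$ is the set of nodes reached.\;
}
}
\Return $\bot$.\;
\end{algorithm}

\begin{lemma}\label{lem:flow}
\textup{(I)} Any set returned by $\Flow(x,r,T)$ is a separator of size less than $k$.

\textup{(II)} If $(L,S^*,R)$ is a separation triple with $|S^*|<k$, $x\in L$, $r\in R$, and $T\cap L=\emptyset$, then $\Flow(x,r,T)$ returns a separator of size at most $|S^*|$.
\end{lemma}

\begin{proof}
(I) Suppose that a search fails when the flow has value $j<k$. Then $Z$ contains no sink and no residual edge leaves it, so the edges leaving $Z$ have total capacity $j$. These must be the unit edges of the vertices of $S$, so $|S|=j$. Let $A=\{v:v_\out\in Z\}$. It contains $x$ and is disjoint from $S$. No infinite edge leaves $Z$, so all out-neighbors of $A$ lie in $A\cup S$. Finally $r\notin A\cup S$, because $r_\inn$ and $r_\out$ are sinks. Thus $(A,S,V\setminus(A\cup S))$ is a separation triple.

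(II) The set $\{v_\out:v\in L\}\cup\{v_\inn:v\in L\cup S^*\}$ contains $x_\out$ and no sink. The only edges leaving it are the unit edges of $S^*$. So the flow value never exceeds $|S^*|<k$, and some search fails with $j\le|S^*|$.
\end{proof}

\subsection{Local Running Time}

Let $X(T)$ be the set of vertices $v\notin T$ such that some search of $\Flow(x,r,T)$ reaches $v_\out$. We assume that the split graph has been built and that membership in $T$ can be tested in constant time. The edges into $t$ are kept implicit.

\begin{lemma}\label{lem:cost}
$\Flow(x,r,T)$ takes $O\bigl(k\,(1+\vol(X(T)))\bigr)$ time.
\end{lemma}

\begin{proof}
A search never scans a sink. If it scans $v_\out$, then $v\in X(T)$, and at most $\deg(v)+1\le2\deg(v)$ residual edges leave $v_\out$. Each node $w_\inn$ that it scans is reached through one of these edges and has just one outgoing residual edge. This is $(w_\inn,w_\out)$ if no flow passes through $w_\inn$. Otherwise it is the reverse of the unique edge carrying flow into $w_\inn$, to which we keep a pointer. So each search takes $O(1+\vol(X(T)))$ time. Augmenting, and erasing the marks and the flow afterwards, cost no more than the searches.
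\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:sampling}
Fix a set $T_0\ni r$, a probability distribution $\mu$ on $V$, and an integer $i\ge1$. If $y_1,\dots,y_{i-1}$ are independent samples from $\mu$, then
\[
\E\bigl[\mu\bigl(X(T_0\cup\{y_1,\dots,y_{i-1}\})\bigr)\bigr]\le k/i .
\]
\end{lemma}

\begin{proof}
Draw one more sample $y_i$. Put $T=T_0\cup\{y_1,\dots,y_i\}$ and $T^{-j}=T_0\cup\{y_h:h\ne j\}$. Call an index $j\le i$ \emph{visited} if $y_j\in X(T^{-j})$. The sample $y_j$ is independent of $T^{-j}$, and all the sets $T^{-j}$ have the same distribution. So each of the $i$ indices is visited with probability equal to the expectation in the lemma. It suffices to show that at most $k$ indices are visited, whatever the samples are.

Let $j$ be visited. Then $y_j\notin T^{-j}$, so $y_j$ differs from all other samples. The runs on $T^{-j}$ and on $T$ differ only in whether $(y_j)_\out$ is a sink, and the first run reaches this node. The two runs agree until that first happens, and at that moment a search of the run on $T$ halts at $(y_j)_\out$. Thus distinct visited indices give distinct nodes at which the run on $T$ halts a search. That run makes at most $k$ searches.
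\end{proof}

\section{Vertex Connectivity via Random Sinks}

\subsection{Algorithm}

Let $\mu(v)=\frac1{2n}+\frac{\deg(v)}{2m}$. To sample from $\mu$, toss a fair coin and take either a uniform vertex or the tail of a uniform edge. Every $U\subseteq V$ satisfies
\begin{equation}\label{eq:mu}
|U|\le2n\,\mu(U)\qquad\text{and}\qquad\vol(U)\le2m\,\mu(U).
\end{equation}

\begin{algorithm}[ht]
\caption{$\mathrm{Trial}(G,k)$}\label{alg:trial}
Choose $r\in V$ uniformly at random.\;
\For{$i\gets1$ \KwTo $4n$}{
Sample $x_i$ from $\mu$, independently of all earlier choices.\;
Run $\Flow(x_i,r,T_i)$, where $T_i=\{r,x_1,\dots,x_{i-1}\}\cup\{v:\deg(v)\ge k+4n/i\}$.\;
}
\Return the smallest separator found, or $\bot$ if there is none.\;
\end{algorithm}

The sets $T_i$ are not built explicitly. We mark $r$ and the earlier samples, so a membership test reads one bit and one degree.

\subsection{Correctness}

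\begin{lemma}\label{lem:correct}
Suppose that $G$ has a separation triple $(L,S,R)$ with $|S|=\kappa_G<k\le n/2$ and $|L|\le|R|$. Then Algorithm~\ref{alg:trial} returns a separator of size $\kappa_G$ with probability at least $1/8$.
\end{lemma}

\begin{proof}
Since $|R|\ge(n-|S|)/2\ge n/4$, we have $r\in R$ with probability at least $1/4$. Imagine that the sampling continues forever, and let $I$ be the first index with $x_I\in L$. By \eqref{eq:mu}, $\E[I]=1/\mu(L)\le2n/|L|$. By Markov's inequality, $I\le4n/|L|$ with probability at least $1/2$, and this event is independent of $r$.

Suppose that both events occur. Then round $I$ takes place, and every $v\in L$ has
\[
\deg(v)<|S|+|L|<k+4n/I .
\]
None of $r,x_1,\dots,x_{I-1}$ lies in $L$ either, so $T_I\cap L=\emptyset$. By Lemma~\ref{lem:flow}(II), round $I$ finds a separator of size $\kappa_G$.
\end{proof}

\subsection{Running Time}

\begin{lemma}\label{lem:time}
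Algorithm~\ref{alg:trial} takes $O(B\log n)$ expected time, with $B$ as in Theorem~\ref{thm:strong}.
\end{lemma}

\begin{proof}
Let $X_i$ be the set $X(T_i)$ of round $i$. Condition on $r$ and $x_i$, and apply Lemma~\ref{lem:sampling} with $T_0=\{r\}\cup\{v:\deg(v)\ge k+4n/i\}$. This gives $\E[\mu(X_i)]\le k/i$, so by \eqref{eq:mu},
\[
\E[\vol(X_i)]\le\frac{2km}{i}\qquad\text{and}\qquad\E|X_i|\le\frac{2kn}{i}.
\]
All vertices of $X_i$ have degree less than $k+4n/i$, and $\vol(X_i)\le m$. Using $\min\{a,b+c\}\le b+\sqrt{ac}$, we get a second bound:
\[
\E[\vol(X_i)]\le\min\Bigl\{m,\ \frac{2k^2n}{i}+\frac{8kn^2}{i^2}\Bigr\}\le\frac{2k^2n+n\sqrt{8km}}{i}.
\]
The two bounds together give $k\,\E[\vol(X_i)]\le3B/i$. By Lemma~\ref{lem:cost}, round $i$ takes $O(k+B/i)$ expected time. Building the split graph and running all $4n$ rounds therefore takes $O(m+kn+B\log n)=O(B\log n)$ expected time, as $n\le m\le n^2$.
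\end{proof}

\subsection{Proof of Theorems~\ref{thm:strong} and~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Run $\Theta(\log n)$ independent trials on each of $G$ and $G^R$. Abort any trial that exceeds $16$ times the bound of Lemma~\ref{lem:time}, and output the smallest separator returned, or $\bot$ if there is none. This takes $O(B\log^2n)$ time. By Lemma~\ref{lem:flow}(I), any set that is output is a separator of size less than $k$.

If $\kappa_G<k$, then $\kappa_G<n-1$, so a minimum separator exists and one of $G$ and $G^R$ satisfies the hypothesis of Lemma~\ref{lem:correct}. By Markov's inequality, a trial is aborted with probability at most $1/16$. So each trial on that graph returns a minimum separator with probability at least $1/8-1/16$, and w.h.p.\ one of them does.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $k=O(\sqrt n)$, we have $k\le n/2$ unless $n$ is bounded by a constant, in which case we use brute force.

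\emph{Directed graphs.} Replace $k$ by $\min\{k,\delta+1\}$. This does not change the answer, because $\kappa_G\le\delta$. Now $k\le2m/n$ and $k^2=O(n)$, so $k=O(m^{1/3})$. Therefore
\[
k^2m=O(km^{4/3})\qquad\text{and}\qquad k^3n+k^{3/2}m^{1/2}n=O(km^{2/3}n),
\]
and Theorem~\ref{thm:strong} gives the claimed time.

\emph{Undirected graphs.} Apply Theorem~\ref{thm:strong} to the subgraph $H$ of Theorem~\ref{thm:ni}. It has the same separators of size less than $k$ as $G$, and at most $2kn$ directed edges. The total time is $O(m+k^3n\log^2n)$. Finally, $k^3n=O(k^{7/3}n^{4/3})$ because $k^{2/3}=O(n^{1/3})$.
\end{proof}

\section{Open Problems}

\begin{enumerate}
\item One factor of $k$ in the bound $k^2m$ comes from restarting the search after each augmentation. Can the searches share their work, giving $\ot(km)$ time by augmenting paths alone?
\item Can an order of the vertices that is as good as a random one be found deterministically in near-linear time?
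\end{enumerate}

\begin{thebibliography}{CHILP17}
\small

\bibitem[AKHR26]{AKHR26}
F.~Adena, C.~Kern, M.~Henzinger, and D.~Rutschmann. Incremental exact vertex connectivity. arXiv:2610.21531, 2026.

\bibitem[CHILP17]{CHILP17}
S.~Chechik, T.~D. Hansen, G.~F. Italiano, V.~Loitzenbauer, and N.~Parotsidis. Faster algorithms for computing maximal 2-connected subgraphs in sparse directed graphs. SODA 2017.

\bibitem[Cla95]{Cla95}
K.~L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. \emph{J. ACM} 42, 1995.

\bibitem[CMT26]{CMT26}
J.~Chuzhoy, R.~Mosenzon, and O.~Trabelsi. Faster algorithms for global minimum vertex-cut in directed graphs. SODA 2026. arXiv:2512.24355.

\bibitem[CQ21]{CQ21}
C.~Chekuri and K.~Quanrud. Faster algorithms for rooted connectivity in directed graphs. ICALP 2021. arXiv:2104.07205.

\bibitem[Eve75]{Eve75}
S.~Even. An algorithm for determining whether the connectivity of a graph is at least $k$. \emph{SIAM J. Comput.} 4, 1975.

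\bibitem[FNSYY20]{FNSYY20}
S.~Forster, D.~Nanongkai, T.~Saranurak, L.~Yang, and S.~Yingchareonthawornchai. Computing and testing small connectivity in near-linear time and queries via fast local cut algorithms. SODA 2020. arXiv:1910.14344.

\bibitem[GW01]{GW01}
B.~G\"artner and E.~Welzl. A simple sampling lemma: analysis and applications in geometric optimization. \emph{Discrete Comput. Geom.} 25, 2001.

\bibitem[HO94]{HO94}
J.~Hao and J.~B. Orlin. A faster algorithm for finding the minimum cut in a directed graph. \emph{J. Algorithms} 17, 1994.

\bibitem[HRG00]{HRG00}
M.~R. Henzinger, S.~Rao, and H.~N. Gabow. Computing vertex connectivity: new bounds from old techniques. \emph{J. Algorithms} 34, 2000.

\bibitem[JM23]{JM23}
Y.~Jiang and S.~Mukhopadhyay. Finding a small vertex cut on distributed networks. STOC 2023. arXiv:2302.11651.

\bibitem[Kle69]{Kle69}
D.~J. Kleitman. Methods for investigating connectivity of large graphs. \emph{IEEE Trans. Circuit Theory} 16, 1969.

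\bibitem[LNPSY21]{LNPSY21}
J.~Li, D.~Nanongkai, D.~Panigrahi, T.~Saranurak, and S.~Yingchareonthawornchai. Vertex connectivity in poly-logarithmic max-flows. STOC 2021. arXiv:2104.00104.

\bibitem[NI92]{NI92}
H.~Nagamochi and T.~Ibaraki. A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph. \emph{Algorithmica} 7, 1992.

\bibitem[NSY19]{NSY19}
D.~Nanongkai, T.~Saranurak, and S.~Yingchareonthawornchai. Breaking quadratic time for small vertex connectivity and an approximation scheme. STOC 2019. arXiv:1904.04453.

\end{thebibliography}

\end{document}
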